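\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{times}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\aut}{Aut}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_p}

\begin{document}

\title{A short proof of the counting formulas for Steiner triple systems
with classical parameters and prescribed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jungnickel and Tonchev \cite{JT} determined the number of Steiner triple
systems on $2^n-1$ points in a binary code $C_{n,t}$ which contains, up to
isomorphism, all such systems of 2-rank at most $2^n-1-n+t$. They also obtained
a ternary analogue for $3^n$ points. We derive both formulas from one
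observation: if points are labelled by elements of an abelian group, then any
two points of a zero-sum triple determine the multiset of its labels. The
factorization of the count follows at once, and the factors can be read off
from the definitions. No geometry and no results on codes are needed.

We also give a common treatment of the resulting bounds for the number of
isomorphism classes. This recovers the upper bounds of \cite{JT} and improves
the lower bounds for exact rank. The lower bounds stated there for rank at most
a given value turn out to need a correction term.
\end{abstract}

\section{Introduction}

Our terminology for designs and codes is that of \cite{BJL} and \cite{AK}.
Blocks are identified with their incidence vectors. The $p$-rank of a Steiner
triple system (STS) is the dimension of the $\GF(p)$-span of its blocks, and an
STS is \emph{contained in} a code if each of its blocks is a codeword.

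Doyen, Hubaut and Vandensavel \cite{DHV} proved that the smallest possible
2-rank of an STS$(2^n-1)$ is $2^n-1-n$, and that the smallest possible 3-rank
of an STS$(3^n)$ is $3^n-1-n$. All systems whose rank exceeds this minimum by
at most $t$ can be found, up to isomorphism, inside a single code; see Assmus
\cite{A} for the binary case and Jungnickel and Tonchev \cite{JT0} for both
cases. The systems in the binary code were counted by Tonchev \cite{T01} for
$t=1$, and by V.~Zinoviev and D.~Zinoviev \cite{ZZ12,ZZ13,Z16} for $t=2,3$. The
main result of \cite{JT} is a formula for every $t$, together with its ternary
counterpart.

The proof in \cite{JT} has four stages. It classifies the words of weight 3 by
means of a finite geometry and the minimum weight of its code, organizes them
into a group divisible design, determines the structure of an STS inside this
design, and counts the ways of assembling such a structure. All four stages are
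carried out once for each prime. The shortest treatment known to us is that of
Shi, Xu and Krotov \cite[Lemmas 3.3 and 4.3]{SXK}. They sketch the structure
theorems, again separately for the two primes, by listing the kinds of blocks
and describing each kind by a subsystem or a Latin square. A related
description by extensions of Steiner loops appears in
\cite[Section 5]{FFG}.

The idea of the present proof is to sort the \emph{pairs} of points along with
the triples, by a rule under which a triple of the code and its three pairs
always fall into the same class. The splitting of a system into parts, the
defining property of each part, and the freedom to choose the parts
independently then become a single statement, Lemma \ref{product}. Its proof
distinguishes no cases and works over any abelian group. The parts themselves
are the ones found in \cite{ZZ13} and \cite{JT}. That the three kinds of parts
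are instances of one definition was observed by Cameron \cite{C}: they are his
generalized 2-designs with block sizes $(3)$, $(2,1)$ and $(1,1,1)$.

In Section \ref{secbin} we prove the lemma and the binary formula, and in
Section \ref{sectern} the ternary formula. These proofs use no outside results.
Section \ref{seciso}, on which they do not depend, deals with isomorphism
classes. As examples, there are more than $5\cdot10^{25}$ classes of STS(31)
with 2-rank 29, and more than $10^{19}$ classes of STS(27) with 3-rank 25.

\section{The binary case}\label{secbin}

We start with the lemma, which serves for both primes. Let $V$ be a finite set,
$A$ a finite abelian group, and $h\colon V\to A$ any map. We call $h(x)$ the
\emph{label} of $x$ and write $G_a=h^{-1}(a)$. A \emph{type} is a multiset
$[a,b,c]$ of elements of $A$ with $a+b+c=0$. A triple of points is
\emph{zero-sum} if its labels add up to $0$.
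\begin{itemize}
\item The type of a zero-sum triple $\{x,y,z\}$ is $[h(x),\,h(y),\,h(z)]$.
\item The type of a pair $\{x,y\}$ is $[h(x),\,h(y),\,-h(x)-h(y)]$.
\end{itemize}
Thus a pair has type $\tau$ exactly when its labels are two of the three
entries of $\tau$. A \emph{$\tau$-design} is a set of triples of type $\tau$
covering each pair of type $\tau$ exactly once. Let $D(\tau)$ be the number of
$\tau$-designs.

\begin{lem}\label{product}
The number of Steiner triple systems on $V$ all of whose blocks are zero-sum is
$\prod_\tau D(\tau)$, where $\tau$ runs over all types.
\end{lem}

\begin{proof}
In a zero-sum triple each label is minus the sum of the other two, so all three
of its pairs have the same type as the triple. Hence a set of zero-sum triples
covers every pair exactly once if and only if, for each $\tau$, its members of
type $\tau$ form a $\tau$-design. Choosing such a set is therefore the same as
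choosing one $\tau$-design for every $\tau$.
\end{proof}

As in \cite{JT}, let $N_1(u)$ count the Steiner triple systems on a given
$u$-set, $N_2(u)$ the 1-factorizations of the complete graph on a given
$u$-set, and $N_3(u)$ the transversal designs on three given groups of size
$u$, that is, the Latin squares of order $u$. We put $N_1(0)=N_2(1)=1$.

Two of these numbers are values of $D$ by definition. An $[a,a,a]$-design
consists of triples in $G_a$ and covers the pairs in $G_a$, so it is an STS on
$G_a$. For distinct $a,b,c$, an $[a,b,c]$-design consists of triples meeting
each of $G_a,G_b,G_c$ and covers the pairs meeting two of these sets, so it is
a transversal design on them. Hence
\begin{equation}\label{values}
D([a,a,a])=N_1(|G_a|), \qquad D([a,b,c])=N_3(u),
\end{equation}
the latter for distinct $a,b,c$ with $|G_a|=|G_b|=|G_c|=u$.

Now let $0\le t\le n-1$, and put $T=2^t-1$ and $M=2^{n-t}-1$. Delete $t$ rows
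from the parity check matrix of the binary Hamming code of length $2^n-1$. In
the resulting matrix $H_{n,t}$, the zero vector of $\GF(2)^{n-t}$ occurs $T$
times as a column, and each of the $M$ other vectors occurs $T+1$ times. Let
$C_{n,t}$ be the code with this parity check matrix. Its dimension is
$2^n-1-n+t$, which bounds the 2-rank of every STS it contains.

\begin{thm}[{\cite[Theorem 2.9]{JT}}]\label{binary}
The number of distinct Steiner triple systems on $2^n-1$ points contained in
$C_{n,t}$ is
$$ s(n,t)\,=\,N_1(T)\cdot\big(N_2(T+1)\cdot T!\big)^M\cdot
   N_3(T+1)^{M(M-1)/6}. $$
\end{thm}

\begin{proof}
Label each point by its column of $H_{n,t}$. A triple is then a codeword if and
only if it is zero-sum, so Lemma \ref{product} applies. The types are
$[0,0,0]$, the $M$ types $[0,a,a]$ with $a\ne0$, and the $M(M-1)/6$ types
$[a,b,a+b]$ with $a,b$ distinct and non-zero. By \eqref{values}, the first and
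the last kind give the first and the last factor.

A $[0,a,a]$-design consists of triples $\{x,y,y'\}$ with $x\in G_0$ and
$y,y'\in G_a$; view such a triple as giving the colour $x$ to the edge $yy'$.
Covering each pair $\{y,y'\}$ once means that each edge on $G_a$ gets one
colour. Covering each pair $\{x,y\}$ once means that each colour class is a
1-factor. So the design is a 1-factorization on $G_a$ with its $T$ factors
indexed by $G_0$, and $D([0,a,a])=N_2(T+1)\cdot T!$.
\end{proof}

Inserting the known small values of $N_1$, $N_2$ and $N_3$, as listed in
\cite{JT}, gives the results of \cite{T01,ZZ12,ZZ13}:

\begin{cor}
With $M=2^{n-t}-1$ and $m=M(M-1)/6$ in each case, we have $s(n,1)=2^m$,
$s(n,2)=6^M\cdot576^m$ and
$$ s(n,3)\,=\,30\cdot31449600^M\cdot108776032459082956800^m. \qquad\qed $$
\end{cor}

\section{The ternary case}\label{sectern}

Again let $0\le t\le n-1$, but now put $T=3^t$ and $M=3^{n-t}$. Let $B_{n,t}$
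be a matrix having each vector of $\GF(3)^{n-t}$ as a column exactly $T$ times.
Let $C'_{n,t}$ be the ternary code whose parity check matrix is $B_{n,t}$ with
an all-one row added. Its dimension is $3^n-1-n+t$.

\begin{thm}[{\cite[Theorem 3.9]{JT}}]\label{ternary}
The number of distinct Steiner triple systems on $3^n$ points contained in
$C'_{n,t}$ is
$$ s'(n,t)\,=\,N_1(T)^M\cdot N_3(T)^{M(M-1)/6}. $$
\end{thm}

\begin{proof}
Label each point by its column of $B_{n,t}$. Every triple is orthogonal to the
all-one row, so it is a codeword if and only if it is zero-sum. Since $-2a=a$,
the types are the $M$ types $[a,a,a]$ and $M(M-1)/6$ types with three distinct
entries. Now apply Lemma \ref{product} and \eqref{values}.
\end{proof}

Neither proof uses that $T+1$, respectively $T$, is a prime power. They
therefore also give the versions for arbitrary orders in
\cite[Corollaries 3.4 and 4.4]{SXK}.

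\section{The number of isomorphism classes}\label{seciso}

We treat the two primes together. Fix $p\in\{2,3\}$, put $k=n-t$ and $g=p^t$,
and let $V$ be the point set, of size $v$. Let $K$ be the group of permutations
of $V$ which preserve the labels used above. The remaining notation is as
follows.
$$
\begin{array}{c|c|c|c|c|c|c|c}
p & v & C & s & M & |K| & L & r\\ \hline
2 & 2^n-1 & C_{n,t} & s(n,t) & 2^k-1 & (g-1)!\,(g!)^M & GL(k,2) & k\\
3 & 3^n & C'_{n,t} & s'(n,t) & 3^k & (g!)^M & AGL(k,3) & k+1
\end{array}
$$
We write $nr(n,t)$ and $nr_=(n,t)$ for the numbers of isomorphism classes of
STS$(v)$ with $p$-rank at most $\dim C$ and exactly $\dim C$, and we put
$$ \mu(n,t)\,=\,\frac{s}{|K|\cdot|L|}. $$

For an STS $\cS$ on $V$, let $W$ be the space of functions $V\to\GF(p)$ which
sum to zero on every block. Put $\overline W=W$ if $p=2$, and let
$\overline W$ be $W$ modulo the constant functions if $p=3$. With
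$d(\cS)=\dim\overline W$, the $p$-rank of $\cS$ is $\dim C+k-d(\cS)$.

Call a map $V\to\GF(p)^k$ \emph{regular} if it takes each value as often as the
labelling which defines $C$. The next lemma is known \cite{A,JT0}; we adapt the
proof in \cite[Lemmas 3.1 and 4.1]{SXK}.

\begin{lem}\label{regular}
For $f_1,\dots,f_k\in W$, the map $h=(f_1,\dots,f_k)$ is regular if and only if
$f_1,\dots,f_k$ are linearly independent in $\overline W$. In particular, $\cS$
has an isomorphic copy in $C$ if and only if $d(\cS)\ge k$.
\end{lem}

\begin{proof}
For distinct points $x,y$, let $x\circ y$ be the third point of their block. If
$p=3$, put $Q=V$ and $x\circ x=x$. If $p=2$, put $Q=V\cup\{\infty\}$,
$x\circ x=\infty$, $x\circ\infty=\infty\circ x=x$ and $h(\infty)=0$. For all
$x,y\in Q$ we then have
$$ x\circ(x\circ y)=y \quad\mbox{and}\quad h(x\circ y)=-h(x)-h(y). $$
Moreover, $h$ is regular if and only if its $p^k$ fibres in $Q$ have equal
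size.

Call a non-empty subset of $\GF(p)^k$ \emph{closed} if it contains $-a-b$
whenever it contains $a$ and $b$. The closed sets are the linear subspaces for
$p=2$ and the affine subspaces for $p=3$. The image $h(Q)$ is closed, and the
$f_i$ are independent precisely when it lies in no proper closed set, that is,
when $h$ is onto. In that case, multiplication by an element with label $-a-b$
maps the fibre over $a$ injectively into the fibre over $b$, for any $a,b$. So
all fibres have the same size. Conversely, a regular map is onto. Finally, any
regular map becomes the labelling of $C$ after a permutation of $V$.
\end{proof}

The use of mass formulas for this problem goes back to \cite{T01}. In the
following version, the Gaussian coefficient is $0$ when $d(\cS)<k$.

\begin{thm}\label{mass}
If $\cS$ runs over representatives of the isomorphism classes of STS$(v)$, then
$$ \mu(n,t)\,=\,\sum_{\cS}\frac{1}{|\aut\cS|}\gauss{d(\cS)}{k}. $$
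\end{thm}

\begin{proof}
Count the pairs consisting of an STS on $V$ and a regular map for which all its
blocks are zero-sum. There are $v!/|K|$ regular maps, each in $s$ pairs. The
class of $\cS$ has $v!/|\aut\cS|$ members. By Lemma \ref{regular}, each of them
is in $\gauss{d(\cS)}{k}|L|$ pairs: one chooses a $k$-dimensional subspace of
$\overline W$, an ordered basis of it and, if $p=3$, an additive constant for
each basis vector.
\end{proof}

\begin{thm}\label{bounds}
Let $1\le t\le n-1$ and $c=(p^{k+1}-1)/(p-1)$. Then
$$ \mu(n,t)-c\,\mu(n,t-1)\,\le\,nr_=(n,t)\,\le\,nr(n,t)
   \,\le\,\frac{s\,(g!)^r}{|K|}. $$
\end{thm}

\begin{proof}
For $d>k$ we have $\gauss{d}{k}\le c\gauss{d}{k+1}$, since every $k$-subspace
of a $d$-space lies in a $(k+1)$-subspace, and the latter has $c$ hyperplanes.
By Theorem \ref{mass}, a class therefore contributes at most $1$ to
$\mu(n,t)-c\,\mu(n,t-1)$ if $d(\cS)=k$, and at most $0$ otherwise. This gives
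the lower bound.

For the upper bound we follow \cite[Lemma 4.1]{JT}. Let $\cS$ be contained in
$C$, and let $\alpha\in K\cap\aut\cS$, extended to $Q$ by fixing $\infty$ if
$p=2$. The labels whose fibres in $Q$ are fixed pointwise by $\alpha$ form a
closed set (or the empty set), because each element with label $-a-b$ is a
product of elements with labels $a$ and $b$. Hence $\alpha$ is determined by
its action on the $r$ fibres over a basis ($p=2$) or an affine basis ($p=3$).
So the $K$-orbit of $\cS$ consists of at least $|K|/(g!)^r$ of the $s$ systems
in $C$. By Lemma \ref{regular}, every class counted by $nr(n,t)$ contains such
an orbit.
\end{proof}

The lower bound amounts to stopping the M\"obius inversion of \cite{SXK} after
its second term. The upper bound is at most $s/(g!)^{M-k-1}$, which is the one
in \cite[Theorems 4.2 and 4.10]{JT}. The lower bounds for $nr_=(n,t)$ in
\cite{JT} subtract from $\mu(n,t)$ the upper bound for $t-1$, or $1$ if $t=1$.
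Since $c\le|GL(k+1,p)|$, the term $c\,\mu(n,t-1)$ is no larger, so these bounds
follow as well.

\begin{ex}\rm
For $p=2$ and $n=5$ we have $\mu(5,3)=780^3N_3(8)/1008>5.12\cdot10^{25}$ and
$\mu(5,2)=6^6\cdot24^7/168<1.3\cdot10^{12}$, with $c=7$. Thus there are more
than $5\cdot10^{25}$ classes of STS(31) with 2-rank 29.

For $p=3$ and $n=3$, the values $N_1(9)=840$, $N_3(3)=12$ and
$N_3(9)>5.524\cdot10^{27}$ give
$\mu(3,2)=N_3(9)/(6\cdot432^3)>1.14\cdot10^{19}$ and $\mu(3,1)=2048$, with
$c=4$. Thus there are more than $10^{19}$ classes of STS(27) with 3-rank 25.
\qed
\end{ex}

Theorems 4.2 and 4.10 of \cite{JT} also assert that $nr(n,t)\ge\mu(n,t)$. The
argument identifies isomorphism classes with orbits of the group of $C$. This
is justified for systems which span $C$, but not for the others; compare
\cite[Section 4]{SXK2}. In fact, a correction term such as the one in
Theorem \ref{bounds} cannot be avoided in general.

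\begin{prop}
Let $(p,k)=(2,2)$ or $(3,1)$. Then $nr(n,n-k)<\mu(n,n-k)$ for all sufficiently
large $n$.
\end{prop}

\begin{proof}
We first bound the number $R$ of systems on $V$ with a non-trivial automorphism
$\alpha$, following Babai \cite{B}. The fixed points of $\alpha$ form a proper
subsystem, so there are fewer than $v/2$ of them, and at most $v^2/24$ blocks
are fixed pointwise. Any other fixed block joins a point $x$ to
$\alpha(x)\ne x$, so there are at most $v$ of these. Hence
$\langle\alpha\rangle$ has at most $(v^2/6+v^2/24+v)/2\le5v^2/48+v$ orbits on
blocks. Given $\alpha$, we recover the system by repeatedly naming the third
point for the first uncovered pair and adding the orbit of that block. Thus
$R\le v!\cdot v^{5v^2/48+v}$.

The code with parameter $t=n-k-1$ contains the classical system, so no factor
in its counting formula vanishes. By Theorems \ref{binary} and \ref{ternary},
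it contains at least $N_3((v+1)/8)^7$, respectively $N_3(v/9)^{12}$, systems,
all with $d(\cS)>k$. Since $N_3(u)\ge(u!)^{2u}/u^{u^2}$
\cite[Theorem 17.2]{LW}, both numbers are at least $v^{(7/64-o(1))v^2}$. As
$7/64>5/48$, for large $n$ there are more than $R$ classes with $d(\cS)>k$ and
trivial automorphism group.

By Theorem \ref{mass}, each of these classes contributes at least $1$ to
$\mu(n,n-k)-nr(n,n-k)$. The other classes with trivial group contribute $0$,
and the at most $R$ remaining classes contribute at least $-1$ each. So the
difference is positive.
\end{proof}

\end{document}
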